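# Doubly reflected BSDEs with optional barriers: existence without integrability and sharp tests for uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klimsiak and Rzymowski solved doubly reflected BSDEs with optional class (D) barriers, integrable data and a generator that is monotone in $y$ and Lipschitz in $z$. They proved uniqueness when the generator grows like $|z|^\kappa$, $\kappa<1$. We prove existence without integrability, monotonicity or Lipschitz assumptions. We replace the power in the uniqueness theorem by a necessary and sufficient integral test, and extend the Dynkin game representation to this range. A second sharp test decides $L^1$-solvability and answers a question of Fan, Hu and Tang.

## 1. Setting and known results

We work on $[0,T]$ with the augmented filtration of a $d$-dimensional Brownian motion $B$. All processes are progressively measurable. A *semimartingale* is a process $X=X_0+V+\int H\,dB$, where $V$ is optional and of finite variation, $V_0=0$, and $V$ need not be right-continuous. This decomposition is unique. Put $\Delta^+V_t=V_{t+}-V_t$ and $V^*_t=V_t-\sum_{r<t}\Delta^+V_r$. The letter $g$ denotes a nonnegative process with $E\int_0^Tg\,dt<\infty$.

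The data are a generator $f(t,y,z)$ continuous in $(y,z)$, optional barriers $L\le U$, and an $\mathcal F_T$-measurable $\xi\in[L_T,U_T]$. We allow $L$ to take the value $-\infty$ and $U$ the value $+\infty$, so equations without barriers are included.

As in [KR], a *solution* is a triple $(Y,Z,R)$, with $R$ of finite variation, $R_0=0$ and all integrals a.s. defined, such that
$$Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds+R_T-R_t-\int_t^TZ_s\,dB_s,\qquad L\le Y\le U,$$
and the minimality conditions hold:

- **(M$_L$)** $dR^*\le0$ on $\{r:\liminf_{s\uparrow r}(Y_s-L_s)>0\}$, and $\Delta^+R\le0$ on $\{Y>L\}$.
- **(M$_U$)** $dR^*\ge0$ on $\{r:\liminf_{s\uparrow r}(U_s-Y_s)>0\}$, and $\Delta^+R\ge0$ on $\{Y<U\}$.

Since $Y$ determines $(Z,R)$, we also call $Y$ the solution. The hypotheses of [KR] are:

- **(WM)** Some semimartingale $X$ satisfies $L\le X\le U$.
- **(A1)** $E|\xi|+E\int_0^T|f(t,0,0)|dt<\infty$.
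- **(A2)** $f$ is uniformly Lipschitz in $z$.
- **(A3)** $f$ is nonincreasing in $y$.
- **(A4)** $\int_0^T|f(t,y,0)|dt<\infty$ a.s. for each $y$.
- **(Z$_\varphi$)** $|f(t,y,z)-f(t,y,0)|\le\varphi(g_t+|y|+|z|)$.

To my knowledge, the best previous results are these.

1. For optional class (D) barriers, [KR] gives existence under (WM) and (A1)–(A4). It gives uniqueness and a game representation under (Z$_\varphi$) with $\varphi(r)=\gamma r^\kappa$, $\kappa<1$. This condition comes from [BDHPS]. It is still used in [KR2], which treats càdlàg barriers without (WM).
2. Essaky, Hassani, Ouknine and Rhazlane [EH, EHO, EHR] obtain extremal solutions for quadratic generators without integrability. Their solutions are càdlàg, and their barriers are càdlàg, possibly with additional constraints on $Y_-$. They also allow drivers of the form $h\,dA$, which we do not consider.
3. Without barriers, Fan, Hu and Tang [FHT1] solve the $L^1$ problem for growth in $z$ of order
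$$\frac{|z|}{(\log_1|z|\cdots\log_{n-1}|z|)^{1/2}(\log_n|z|)^\lambda},\qquad\lambda>\tfrac12,$$
where $\log_i$ is the iterated logarithm. They prove uniqueness when this function also controls the modulus of continuity in $z$. They leave $0<\lambda\le\frac12$ open. The generator $|z|/\sqrt{\log(e+|z|)}$ is Problem 5.1 of [FHT2].

## 2. New results

**Theorem A (existence).** Let $L\le U$ be optional with a.s. bounded paths. Suppose
$$|f(t,y,z)|\le\eta_t+C_t|z|^2\quad\text{for }y\in[L_t,U_t],\tag{Q}$$
where $\int_0^T\eta\,dt<\infty$ a.s. and $C\ge0$ is optional with a.s. bounded paths. Then a solution exists if and only if (WM) holds. In that case there are a greatest and a least solution.

Class (D) barriers have bounded paths, and (A2)–(A4) then imply (Q). So Theorem A contains Theorem 1 of [KR]. It removes (A1), (A2), (A3) and the class (D) assumption.

A *gauge* is a nondecreasing function $[0,\infty)\to[0,\infty)$ that is positive at $1$. Define
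$$I(\psi)=\int_1^\infty\frac{\psi(r)^2}{r^3}\,dr,\qquad J(\varphi)=\int_e^\infty\Big(\frac{\log^+(r/\varphi(r))}{\log r}\Big)^2\frac{dr}r.$$

**Theorem B (integrable solutions).** Assume (WM), $\xi\in L^1$, and that $L^+$ and $U^-$ are of class (D). Assume also:

- **(G1)** For each $n$, $\sup_{|y|\le n}|f(t,y,z)|\le\eta^n_t+c_n|z|^2$, with $\int_0^T\eta^n dt<\infty$ a.s.
- **(G2)** $\operatorname{sgn}(y)f(t,y,z)\le g_t+\mu|y|+\psi(|z|)$, with $\mu\ge0$ and a gauge $\psi$ such that $I(\psi)<\infty$.

Then there is a solution of class (D).

For uniqueness we use the following hypotheses.

- **(H1)** $f(t,y,z)-f(t,y',z)\le\rho(y-y')$ for $y>y'$. Here $\rho$ is continuous, nondecreasing, positive on $(0,\infty)$, of at most linear growth, and $\int_{0+}dr/\rho(r)=\infty$.
- **(H2)** For each $\delta>0$ there is $\lambda_\delta$ with $|f(t,y,z)-f(t,y,z')|\le\delta+\lambda_\delta|z-z'|$. This is uniform continuity in $z$.
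- **(H3)** $|f(t,y,z)-f(t,y,z')|\le\psi(|z-z'|)+\varphi(g_t+|y|+|z|+|z'|)$. Here $\psi,\varphi$ are gauges, $I(\psi)<\infty$, $J(\varphi)=\infty$, and $\varphi(r)(\log r)/r$ is eventually nonincreasing.

They cover the uniqueness hypotheses of both [KR] and [FHT1].

Call $0\le\chi\in L^1(\mathcal F_T)$ *thin* if
$$\int_1^\infty\frac{\Theta_\chi(x)^2}{x^2}\,dx=\infty,\qquad\text{where }\Theta_\chi(x)=\log^+\frac1{E(\chi-e^x)^+}.$$
Positive multiples of thin variables are thin. Variables in $L^p$, $p>1$, are thin, as are those in the class $L\exp(c\sqrt{\log L})$ of [BHT].

**Theorem C (uniqueness).** Assume (H1) and (H2).

1. Under (H3), (A1) and (A4), there is at most one class (D) solution. There is exactly one if moreover (WM) holds and $L^+,U^-$ are of class (D).
2. If $U_t-L_t\le E[\chi|\mathcal F_t]$ for a thin $\chi$, there is at most one solution, with no further assumption.

**Theorem D (sharpness).**

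1. Every gauge $\psi$ with $I(\psi)=\infty$ dominates a nondecreasing 1-Lipschitz $\Psi$ with $\Psi(0)=0$ and $I(\Psi)=\infty$. For any such $\Psi$, take $f=\Psi(|z|)$ and no barriers. Then some $0\le\xi\in L^1$ admits no class (D) solution, and $\xi=0$ admits two. If $\psi$ is concave, one can also arrange $|f(z)-f(z')|\le\psi(|z-z'|)$.
2. Let $\varphi$ be a gauge with $\varphi(r)(\log r)/r$ eventually monotone. Uniqueness holds for all class (D) barriers and all data satisfying (A1)–(A4) and (Z$_\varphi$) **if and only if** $J(\varphi)=\infty$.

Part 1 answers both questions of Fan, Hu and Tang in the negative. By part 2, the function
$$\varphi(r)=r\exp\big(-\sqrt{\log r}\,(\log\log r)^{-a}\big)\qquad(r\text{ large})$$
can replace $\gamma r^\kappa$ in Theorem 2 of [KR] exactly when $a\le\frac12$. No function $r/(\log r)^p$ can.

Theorem E in Section 8 gives the game representation under the hypotheses of Theorem C(1).

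## 3. Tools

A *chain* is a nondecreasing sequence of stopping times $\tau_k\le T$ such that a.s. $\tau_k=T$ for large $k$. Localization along chains follows [K]. We use the optional section theorem without comment, together with three known facts.

- **(F1)** Itô's formula holds for our semimartingales, with correction terms for left and right jumps (the Gal'chouk–Lenglart formula; see [GIOQ]).
- **(F2)** An optional class (D) process is bounded in absolute value by a martingale [DM, Appendix I].
- **(F3)** A solution exists if $f$ is Lipschitz in $(y,z)$, the quantities $L$, $U$, $\int_0^T|f(t,0,0)|dt$ are bounded, and (WM) holds with $\operatorname{Var}_{[0,T]}V$ bounded. This is a special case of [KRS, Theorem 3.9].

For a semimartingale $W=W_0+V+\int\zeta\,dB$, write
$$(h(W)\bullet V)_t=\int_{(0,t]}h(W_{r-})\,dV^*_r+\sum_{r<t}h(W_r)\Delta^+V_r.$$
For convex $\Phi\in C^2$ the jump corrections in (F1) are nonnegative, so
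$$\Phi(W)-\Phi'(W)\bullet V-\int\Phi'(W)\zeta\,dB-\tfrac12\int\Phi''(W)|\zeta|^2dt\quad\text{is nondecreasing}.\tag1$$
Letting $0\le\Phi'\uparrow1_{(0,\infty)}$ shows that
$$W^+-1_{\{W>0\}}\bullet V-\int1_{\{W>0\}}\zeta\,dB\quad\text{is nondecreasing}.\tag2$$
In particular $W^+$ is a semimartingale. We write $dD\ge-F\,dt+\zeta\,dB$ when $D+\int F\,dt-\int\zeta\,dB$ is nondecreasing.

**Sign rule.** Let $h$ be locally bounded and Borel, with $h(0)=0$ and $xh(x)\ge0$. If $Y$ is a solution and $X$ is a semimartingale between the barriers, minimality shows that $h(Y-X)\bullet R$ is nonincreasing. If $h=0$ on $(-\infty,0]$, only $X\ge L$ is needed. Consequently $h(Y-Y')\bullet(R-R')$ is nonincreasing for two solutions with the same barriers. This lets us discard reflection terms in (1) and (2).

**Lemma 1.** If $A$ is optional with a.s. bounded paths, there is a continuous Itô process $K\ge1+|A|$. Hence, for some chain, $A$ is bounded on each $[0,\tau_k]$.

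*Proof.* The martingale $N_t=E[(1+\sup_s|A_s|)^{-1}|\mathcal F_t]$ is continuous and strictly positive. At each stopping time, $N_\tau\le(1+|A_\tau|)^{-1}$. Take $K=1/N$. ∎

**Lemma 2.** Condition (M$_L$) is equivalent to the pathwise conditions
$$R_{s+}\le R_s\ \text{ if }Y_s>L_s,\qquad R_t\le R_{s+}\ \text{ if }s<t\text{ and }\inf_{(s,t)}(Y-L)>0.$$
The symmetric statement holds for (M$_U$).

*Proof.* Necessity follows from $R_t-R_{s+}=R^*_t-R^*_s+\sum_{s<r<t}\Delta^+R_r$.

Conversely, suppose $\liminf_{s\uparrow r}(Y_s-L_s)>0$. The conditions make $R$, and hence $R^*$, nonincreasing on some $(s,r]$. Any union of intervals of this form is a countable subunion, so (M$_L$) follows. ∎

Thus minimality is preserved under uniform convergence of $(Y,R)$. Also, $R$ is nonincreasing on $[s,t]$ whenever $\inf_{[s,t)}(Y-L)>0$.

## 4. Proof of Theorem A

Necessity of (WM) is clear. For sufficiency we need a stability lemma, whose second step adapts Kobylanski's argument [Ko].

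**Lemma 3.** Assume (WM) and $|L|,|U|\le1$. Let $f^n$ satisfy (Q) with common $\eta,C$, and let $f^n\to f$ locally uniformly in $(y,z)$. Let $Y^n$ be a solution with generator $f^n$ on $[0,\tau_n]$, where $(\tau_n)$ is a chain. Suppose that a.s. $Y^n_t\to Y_t$ for all $t$. Then $Y$ is a solution with generator $f$ and terminal value $Y_T$.

*Proof.* Write $X=X_0+V+\int H\,dB$. By Lemma 1 and uniqueness of decompositions, it suffices to work on $[0,\sigma]$, where $\sigma\le\tau_k$ and $C$, $\int\eta$, $\operatorname{Var}V$, $\int|H|^2$ are bounded by a constant $c$. Take $n,m\ge k$. Integrals under expectations are over $[0,\sigma]$. Put
$$F^n=f^n(\cdot,Y^n,Z^n),\qquad\Phi(x)=\cosh((16c+2)x)-1.$$
Then $\frac12\Phi''-8c|\Phi'|\ge1$.

*Step 1: a bound on $Z^n$.* Apply (1) and the sign rule to $Y^n-X$, using
$$|F^n|\le\eta+2c|H|^2+2c|Z^n-H|^2.$$
The last term is absorbed by $\frac12\Phi''$. After localization we get $\sup_nE\int|Z^n|^2<\infty$. Pass to a subsequence converging weakly in $L^2(dt\otimes P)$ to some $Z$.

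*Step 2: strong convergence.* We have $|F^n-F^m|\le2\eta+3c|Z^n|^2+2c|Z^n-Z^m|^2$. So (1) and the sign rule give
$$E\!\int(\tfrac12\Phi''-2c|\Phi'|)(Y^n-Y^m)\,|Z^n-Z^m|^2\le E\Phi(Y^n_\sigma-Y^m_\sigma)+E\!\int|\Phi'(Y^n-Y^m)|(2\eta+3c|Z^n|^2).$$
Let $m\to\infty$. The weight on the left is positive and converges boundedly, so weak lower semicontinuity applies. Then use $|Z^n|^2\le2|Z^n-Z|^2+2|Z|^2$ to obtain
$$E\!\int|Z^n-Z|^2\le E\Phi(Y^n_\sigma-Y_\sigma)+E\!\int|\Phi'(Y^n-Y)|(2\eta+6c|Z|^2)\to0.$$
By (Q) and Vitali's theorem, $F^n\to F:=f(\cdot,Y,Z)$ in $L^1(dt\otimes P)$.

*Step 3: uniform convergence.* By (2) and the sign rule, on $[0,\sigma]$,
$$|Y^n_t-Y^m_t|\le E\Big[|Y^n_\sigma-Y^m_\sigma|+\int_0^\sigma|F^n-F^m|\,ds\,\Big|\,\mathcal F_t\Big].$$
Doob's inequality shows that, along a subsequence, a.s. and uniformly on $[0,\sigma]$,
$$Y^n\to Y,\qquad R^n\to R:=Y_0-Y-\int F\,dt+\int Z\,dB.$$

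*Step 4: finite variation.* Put $W=Y^n-X$ and $A=\int|F^n|dt+\operatorname{Var}V$. By (2) and the sign rule,
$$W^\pm=W_0^\pm-A+A^\pm+M^\pm,$$
where $A^\pm$ are nondecreasing, $M^\pm$ are martingales, and all four start at $0$. Hence $EA^\pm_\sigma\le2+EA_\sigma$. Subtracting and comparing finite variation parts gives
$$-\int F^n dt-V-R^n=A^+-A^-.$$
So $E\operatorname{Var}_{[0,\sigma]}R^n\le4+3EA_\sigma$, which is bounded in $n$. By Fatou's lemma $R$ has finite variation. Lemma 2 gives minimality. ∎

**Reduction.** We use an exponential change of variable, in the spirit of [EH]. By Lemma 1 choose $K\ge|L|+|U|+2C+2$, with $dK=b\,dt+\gamma\,dB$. Let $G(k,y)=e^{k(y-k)}$. Apply $G(K_t,\cdot)$ to $Y,L,U,X$ and, at $t=T$, to $\xi$. The new barriers lie in $(0,1]$. By (F1), the new control and generator are
$$\hat z=G_yz+G_k\gamma,\qquad\hat f=G_yf-\tfrac12G_{yy}|z|^2-G_{ky}\gamma\cdot z-G_kb-\tfrac12G_{kk}|\gamma|^2.$$

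For $|y|\le K_t$, these derivatives and $1/G_y$ are bounded by a continuous function of $K_t$. Moreover $\frac12G_{yy}\ge(C+1)G_y$. Young's inequality therefore gives
$$-\hat\eta-\hat C|\hat z|^2\le\hat f\le\hat\eta,$$
with $\hat\eta,\hat C$ as in (Q).

The continuous part of $dR$ is multiplied by $G_y>0$, and all jumps keep their signs. The sets in (M$_L$) and (M$_U$) are unchanged. The same holds for the inverse map $\hat y\mapsto k+k^{-1}\log\hat y$. So solutions correspond bijectively, with order preserved.

Extend the generator to all $y$ by projecting $y$ onto the interval between the barriers. We may now assume
$$|L|,|U|\le1,\qquad-\eta_t-C_t|z|^2\le f(t,y,z)\le\eta_t\quad\text{for all }y,z.$$

**Lipschitz generators.** Suppose also that $f$ is $n$-Lipschitz in $(y,z)$. Let $Y,Y'$ be solutions on $[0,\tau]$ with generators $f$ and $f'\le f$. Then $D=(Y'-Y)^+$ satisfies $dD\ge-n(D+|\zeta|)dt+\zeta\,dB$. By (1), with $a=2n+n^2$, the bounded process $e^{at}D_t^2$ is a submartingale. So
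$$D_t^2\le e^{aT}E[D_\tau^2|\mathcal F_t]\quad\text{on }[0,\tau].\tag3$$

Choose a chain along which $\int\eta$ and $\operatorname{Var}V$ are bounded. Let $\xi_k=\xi$ on $\{\tau_k=T\}$ and $\xi_k=X_{\tau_k}$ elsewhere. Apply (F3) to $f1_{[0,\tau_k]}$, with $L,U,X$ set equal to $\xi_k$ on $[\tau_k,T]$. This gives a solution $Y^k$ on $[0,\tau_k]$. For $j\ge k$, (3) yields
$$\sup_{t\le\tau_k}|Y^j_t-Y^k_t|^2\le4e^{aT}\sup_tP(\tau_k<T|\mathcal F_t).$$
The right side decreases to $0$ a.s. by Doob's inequality. Lemma 3 gives a solution on $[0,T]$.

**General generators.** Put
$$f^n(t,y,z)=\sup_{y',z'}\{f(t,y',z')-n|y-y'|-n|z-z'|\}.$$
These functions are $n$-Lipschitz, satisfy $f\le f^n\le\eta$, and decrease to $f$ locally uniformly. By (3), their solutions $Y^n$ decrease and dominate every solution for $f$. By Lemma 3, $\lim Y^n$ is a solution, and hence the greatest one. Replacing $Y$ by $-Y$ in the original problem gives the least one. ∎

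## 5. Proof of Theorem B

The condition $I(\psi)<\infty$ lets us dominate $\psi(|z|)$ by a quadratic term with an integrable coefficient. Such a term is removed by the change of scale used in [BEO].

**Lemma 4.** Let $I(\psi)<\infty$, $h\ge0$ and $E\int_0^Th\,dt<\infty$. Let $D\ge0$ be of class (D), with
$$dD\ge-(h+\mu D+\psi(|\zeta|))\,dt+\zeta\,dB.$$
Then, with $c=c(\mu,\psi,T)$,
$$D_t\le c\,E\Big[1+D_T+\int_0^Th\,ds\,\Big|\,\mathcal F_t\Big],\qquad E\int_0^T\psi(|\zeta|)\,dt<\infty.$$

*Proof.* Set
$$w(y)=2\int_1^\infty(\psi(s)-|y|)^+s^{-3}ds.$$
This function is continuous, and $\int_0^\infty w=I(\psi)$. For $r\ge1$, monotonicity of $\psi$ gives $w(y)\ge(\psi(r)-|y|)^+r^{-2}$. So for all $r\ge0$,
$$\psi(r)\le\psi(1)+|y|+w(y)r^2.\tag4$$

Define $u(0)=0$ and $u'(y)=\exp(4\int_0^yw)$. Then $u''=4wu'$, and $1\le u'\le c_0:=e^{4I(\psi)}$ on $[0,\infty)$. Put $\bar h=h+2\psi(1)$ and $a=c_0(\mu+2)$. By (1) and (4),
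$$du(D)\ge\big(\psi(|\zeta|)-c_0\bar h-a\,u(D)\big)dt+u'(D)\zeta\,dB.$$
Multiply by $e^{at}$, localize along a chain, and use the class (D) property. For every stopping time $\tau$ this gives
$$D_\tau+E\Big[\int_\tau^T\psi(|\zeta|)ds\,\Big|\,\mathcal F_\tau\Big]\le c_0e^{aT}E\Big[D_T+\int_0^T\bar h\,ds\,\Big|\,\mathcal F_\tau\Big].\qquad∎$$

We now use artificial barriers, as in Bahlali's domination method [B]. By (F2) choose a martingale $\Gamma\ge L^+\vee U^-$ with $\Gamma_T\ge|\xi|$, and write $d\Gamma=H\,dB$. The gauge $\psi_2(r)=\psi(2r)$ has $I(\psi_2)<\infty$. Lemma 4 applied to $\Gamma$ gives $E\int\psi_2(|H|)dt<\infty$.

Let $Y$ be a class (D) solution for any barriers $L'\le\Gamma$ and $U'\ge-\Gamma$. By (2), the sign rule and (G2), both processes $(\pm Y-\Gamma)^+$ satisfy Lemma 4 with gauge $\psi_2$ and $h=g+\mu\Gamma+\psi_2(|H|)$. Hence $|Y|\le\Gamma'$ for a martingale $\Gamma'\ge\Gamma$ that does not depend on $L',U'$.

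Take $L'=L\vee(-\Gamma'-1)$ and $U'=U\wedge(\Gamma'+1)$. Truncating $X$ at $\pm(\Gamma'+1)$ verifies (WM) for these barriers, and (G1) gives (Q). Theorem A provides a solution $Y$, necessarily of class (D).

Since $|Y|\le\Gamma'$, the solution stays at distance at least $1$ from $\pm(\Gamma'+1)$. Its minimality conditions for $(L',U')$ and $(L,U)$ therefore coincide. ∎

## 6. Proof of Theorem C

The next lemma is modelled on Täcklind's uniqueness theorem for the heat equation [T]. Smallness is propagated backwards through short time steps whose lengths have a divergent sum.

**Lemma 5.** Suppose $0\le D\le M:=E[\chi|\mathcal F_\cdot]$ with $\chi$ thin. If $D_T=0$ and $dD\ge-\lambda|\zeta|dt+\zeta\,dB$ for some $\lambda>0$, then $D=0$.

*Proof.* Let $x'_k=\inf\{x\ge1:\Theta_\chi(x)\ge2^k\}$. Since
$$\Theta_\chi^2\le1+\sum_{k\ge0}4^{k+1}1_{\{\Theta_\chi\ge2^k\}},$$
thinness gives $\sum4^k/x'_k=\infty$. Put $x_k=x'_k\vee4^k$ and $\Delta_k=4^k/(144\lambda^2x_k)$. Then
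$$\sum_k\Delta_k=\infty,\qquad E(\chi-e^{x_k})^+\le e^{-2^k}.$$

Fix $k\ge3$ with $2e^{x_k}>M_0$. Write $b=2^k$, $x=x_k$ and $N=2e^x$. Let $\tau$ be the first time $M$ reaches $N$, with $\tau=\infty$ if it never does, and let $A=\{\tau\le T\}$. From $NP(A)=E[\chi;A]\le e^{-b}+e^xP(A)$ we get
$$NP(A)=E[\chi;A]\le2e^{-b}.$$

Let $p(t)=ED_t$ and $0\le t-s\le\Delta_k$. Put $q=\lambda\zeta/|\zeta|$, with $q=0$ where $\zeta=0$, and
$$\mathcal E=\exp\Big(\int_s^tq\,dB-\tfrac12\int_s^t|q|^2dr\Big).$$
By Girsanov's theorem, $D_{\cdot\wedge\tau}$ is a submartingale on $[s,t]$ under $\mathcal E\cdot P$. It is bounded by $N$. Also $E[D_s;\tau\le s]\le E[\chi;A]$ and $D_{t\wedge\tau}\le D_t+N1_A$. Therefore
$$p(s)\le2e^{-b}+E[\mathcal ED_{t\wedge\tau}]\le2e^{-b}+e^{b/4}\big(p(t)+2e^{-b}\big)+N\,E[\mathcal E;\mathcal E>e^{b/4}].$$
With $\nu=12x/b\ge1$,
$$E[\mathcal E;\mathcal E>e^{b/4}]\le e^{-\nu b/4}E\mathcal E^{1+\nu}\le e^{-\nu b/4+\nu^2\lambda^2\Delta_k}=e^{-2x}.$$
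As $x\ge b$, we obtain $p(s)\le e^{b/4}p(t)+6e^{-3b/4}$. Since $e^{b/4}\ge7$, it follows that
$$p(t)\le e^{-2^k}\quad\Longrightarrow\quad p(s)\le e^{-2^{k-1}}\ \text{ whenever }0\le t-s\le\Delta_k.$$

Given a large $j$, choose $n$ with $\sum_{k=j}^n\Delta_k\ge T$. Start from $p(T)=0$ and apply the implication for $k=n,n-1,\dots,j$. This gives $p\le e^{-2^{j-1}}$ on $[0,T]$. Hence $p=0$. All right limits of $D$ then vanish a.s., and $\Delta^+D\ge0$ gives $D=0$. ∎

Define $m(0)=0$ and, for $\varepsilon>0$, define $m(\varepsilon)$ by $\int_\varepsilon^{m(\varepsilon)}dr/\rho(r)=T$. Then $m(0+)=0$. Below, $\varepsilon\in[0,1]$.

**Lemma 6.** Suppose $0\le D\le E[\chi|\mathcal F_\cdot]$ with $\chi$ thin, $D_T\le\varepsilon$, and for every $\delta>0$,
$$dD\ge-(\rho(D)+\delta+\lambda_\delta|\zeta|)\,dt+\zeta\,dB.\tag5$$
Then $D\le m(\varepsilon)$.

*Proof.* For $\delta=1$ the bracket is at most $a(1+D+|\zeta|)$ for a constant $a$. By (2), the process $(e^{at}(1+D_t)-2e^{aT})^+$, which is at most $e^{aT}D_t$, satisfies the hypotheses of Lemma 5. So it vanishes, and $D$ is bounded.

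Let $v(t)=\|\sup_{s\ge t}D_s\|_\infty$. Removing the term $\lambda_\delta|\zeta|$ by Girsanov's theorem gives
$$v(t)\le\varepsilon+\delta T+\int_t^T\rho(v(s))\,ds.$$
Let $\delta\to0$ and apply Bihari's inequality. ∎

**Proof of part 2.** For two solutions, $D=(Y^1-Y^2)^+\le U-L$ satisfies (5) by (2) and the sign rule. Apply Lemma 6 with $\varepsilon=0$. ∎

Now assume the hypotheses of part 1. Put $\ell(r)=r/\log(e+r)$. This is a subadditive gauge with $I(\ell)<\infty$, and $\varphi\le c(1+\ell)$. The inequalities
$$\sup_{|y|\le n}|f(t,y,0)|\le|f(t,n,0)|+|f(t,-n,0)|+\rho(2n),\qquad\varphi(a+b)\le\varphi(2a)+\varphi(2b)$$
show that (G1) and (G2) hold. The existence assertion follows from Theorem B.

**Lemma 7.** Let $(Y,Z)$ be a class (D) solution without barriers. Let $Y'$ be of class (D), with $dY'\ge-f(t,Y',Z')dt+Z'dB$ and $Y'_T\le Y_T+\varepsilon$. Then $Y'\le Y+m(\varepsilon)$.

*Proof.* Apply Lemma 4 to $|Y|$, adding $\ell$ to the gauge in (G2). By the occupation formula, $Z=0$ a.e. on $\{Y=0\}$. So $E\int\ell(|Z|)dt<\infty$, and hence
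$$E\int_0^T\ell(\Lambda)\,dt<\infty,\qquad\text{where }\Lambda=2(g+|Y|+2|Z|).$$

Put $D=(Y'-Y)^+$ and $\zeta=1_{\{Y'>Y\}}(Z'-Z)$. Then (5) holds. By (H1) and (H3) we also have
$$dD\ge-\big(\rho(D)+\psi(|\zeta|)+\varphi(2|\zeta|)+\varphi(\Lambda)\big)dt+\zeta\,dB.$$
Lemma 4 gives $D\le E[\chi|\mathcal F_\cdot]$ with $\chi=c(1+\int_0^T\varphi(\Lambda)dt)$. By Lemma 6, it remains to show that $\chi$ is thin.

Let $x$ be large and $r=e^{x/2}$. Then $c(1+T\varphi(r))\le e^x$. The monotonicity in (H3) gives
$$E(\chi-e^x)^+\le c\,\frac{\varphi(r)\log r}r\,E\int_0^T\frac{\Lambda}{\log\Lambda}1_{\{\Lambda>r\}}dt\le\frac{\varphi(r)\log r}r,$$
because the last expectation tends to $0$. Thus
$$\Theta_\chi(x)\ge\log^+(r/\varphi(r))-\log(x/2).$$
Since $J(\varphi)=\infty$ and $(\log x)/x$ is square integrable at infinity, $\chi$ is thin. ∎

In particular, class (D) solutions without barriers are unique. For stopping times $\theta\le\tau$ and $\eta\in L^1(\mathcal F_\tau)$, let $\mathbb E^f_{\theta,\tau}(\eta)$ be the value at $\theta$ of the one with data $(\eta,f1_{[0,\tau]})$.

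Lemma 7 has a local form. If $Y'$ is of class (D) and $dY'\ge-f(t,Y',Z')dt+Z'dB$ on $[\theta,\tau]$, then
$$Y'_\tau\le\eta+\varepsilon\quad\Longrightarrow\quad Y'_\theta\le\mathbb E^f_{\theta,\tau}(\eta)+m(\varepsilon).\tag6$$
To see this, stop $Y'$ at $\tau$ and replace it before $\theta$ by the solution with terminal value $Y'_\theta$ at $\theta$. Then apply Lemma 7 to $f1_{[0,\tau]}$. Changing signs gives the mirror image of (6).

**Proof of uniqueness in part 1.** Let $Y^1,Y^2$ be class (D) solutions. Fix a stopping time $\theta$ and $\varepsilon\in(0,1]$, and put
$$\tau=\inf\{t\ge\theta:Y^1_t\le Y^2_t+\varepsilon\}\le T.$$
On $[\theta,\tau)$ both $Y^1-L$ and $U-Y^2$ exceed $\varepsilon$. By Lemma 2, $R^1$ is nonincreasing and $R^2$ is nondecreasing on $[\theta,\tau]$.

Moreover $Y^1_\tau\le Y^2_\tau+\varepsilon$. Otherwise $\tau<T$, and minimality gives $\Delta^+(Y^1-Y^2)_\tau\ge0$. Then $Y^1-Y^2>\varepsilon$ on a right neighbourhood of $\tau$, contradicting its definition.

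By (6) and its mirror image,
$$Y^1_\theta\le\mathbb E^f_{\theta,\tau}(Y^2_\tau)+m(\varepsilon)\le Y^2_\theta+m(\varepsilon).$$
Let $\varepsilon\to0$ and exchange the two solutions. ∎

## 7. Proof of Theorem D

### A construction

Let $0\le\Psi(r)\le r$. Suppose that, for large $k$, numbers $y_k>0$ and $a_k\in(0,1]$ satisfy
$$y_{k+1}\ge2y_k,\qquad\sum a_k^2<\infty,\qquad\sum a_k\varepsilon_k=\infty,\tag7$$
where $\sigma_k=y_k/a_k$ and $\varepsilon_k=\Psi(\sigma_k)/\sigma_k$.

Put $t_k=a_k^2/8$ and take any large $n$ with $2\sum_{k\ge n}t_k\le T$. Set $s_n=0$ and $s_{k+1}=s_k+2t_k$. Define deterministic coefficients on stage $k$, the interval $[s_k,s_{k+1})$:

- On the first half, $\sigma(t)=\sigma_k$ and $b(t)=\Psi(\sigma_k)$.
- On the second half, $\sigma(t)=1/(s_{k+1}-t)$ and $b$ is any Borel function with $0\le b\le\sigma$.

Start at $Y_0=y_n$. If $Y_{s_k}=y_k$, run $dY=-b\,dt+\sigma\,dB^1$ until $Y$ hits $0$ or $y_{k+1}$, and then freeze it until $s_{k+1}$. The state $0$ is absorbing. Put $Z=(\sigma,0,\dots,0)$ while $Y$ runs, and $Z=0$ otherwise.

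The hit occurs strictly before $s_{k+1}$ a.s. Indeed, $b/\sigma$ is bounded, so an equivalent change of measure removes the drift, and $\int\sigma^2dt$ diverges at $s_{k+1}$.

During the first half of stage $k$, the total drift is at most $\sigma_kt_k\le y_k/8$. By Doob's inequality, the Brownian term reaches $y_k/2$ in absolute value with probability at most $4\sigma_k^2t_k/y_k^2=\frac12$. So, given $Y_{s_k}=y_k$, the process runs through the whole first half with probability at least $\frac12$. On $\{Y_{s_k}=y_k\}$ this gives
$$E[Y_{s_{k+1}}|\mathcal F_{s_k}]\le y_k-\tfrac12\Psi(\sigma_k)t_k=y_k(1-a_k\varepsilon_k/16).$$
Consequently
$$y_kP(Y_{s_k}>0)=EY_{s_k}\le y_n\exp\Big(-\tfrac1{16}\sum_{j=n}^{k-1}a_j\varepsilon_j\Big)\to0.\tag8$$

Thus absorption occurs after finitely many stages. It follows that $\int_0^T|Z|^2dt<\infty$ a.s., and that $Y$ is a continuous nonnegative supermartingale with $Y_T=0$.

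Since $Y\le y_k$ on $[0,s_k]$, every stopping time $\tau$ satisfies
$$E[Y_\tau;Y_\tau>y_k]\le EY_{\tau\vee s_k}\le EY_{s_k}.$$
By (8), $Y$ is of class (D).

### Part 1

Take
$$\Psi(r)=r\wedge\inf_{s\ge0}\big(\psi(s)+(r-s)^+\big).$$
It is nondecreasing and 1-Lipschitz, and $\psi(r/2)\wedge(r/2)\le\Psi(r)\le\psi(r)$. So it suffices to check $I(\psi\wedge r)=\infty$. This is clear if $\psi(r)\le r$ eventually. Otherwise there are arbitrarily large $r$ with $\psi(r)>r$, and each such interval $[r,2r]$ contributes at least $3/8$.

If $\psi$ is concave, take $\Psi=\psi\wedge r$. It is subadditive, which gives the stated modulus of continuity.

Now let $\Psi$ be any function as in the statement. It is continuous and unbounded, so we can choose $r_k$ with $\Psi(r_k)=4^k$ for $k\ge0$. Put $\varepsilon_k=4^k/r_k\le1$. Since $\int_{r_k}^{r_{k+1}}\Psi^2r^{-3}dr\le8\varepsilon_k^2$, we have $\sum\varepsilon_k^2=\infty$. Set
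$$S_k=1+\sum_{j\le k}\varepsilon_j^2,\qquad y_k=4^k/S_k,\qquad a_k=\varepsilon_k/S_k.$$
Then $\sigma_k=r_k$ and $S_{k+1}\le2S_k$. By the Abel–Dini theorem, $\sum\varepsilon_k^2/S_k^2<\infty$ and $\sum\varepsilon_k^2/S_k=\infty$. So (7) holds.

Choose $b=\Psi(\sigma)$ throughout. Then $Y$ and $0$ are distinct class (D) solutions for $f=\Psi(|z|)$ and $\xi=0$.

For nonexistence, start the construction at each large $n$ and stop it at a sufficiently late $s_k$. By (8), this gives bounded solutions $Y^n\ge0$ with $Y^n_0=y_n$ and $EY^n_T\le2^{-n}$. Let $\xi=\sum_nY^n_T\in L^1$.

Suppose $Y'$ is a class (D) solution for $\xi$. Since $f\ge0$, we have $Y'\ge0$. Since $f$ is Lipschitz, $Y'-Y^n$ is a local martingale under an equivalent measure. It is bounded below and has a nonnegative terminal value. Hence $Y'_0\ge y_n$ for all large $n$, which is impossible. ∎

### Part 2

If $\varphi(r)(\log r)/r$ is eventually nondecreasing, then $\varphi(r)\ge cr/\log r$ for large $r$, and $J(\varphi)<\infty$. So when $J(\varphi)=\infty$ this function is eventually nonincreasing. Then (Z$_\varphi$) implies (H3) with $2\varphi$, and Theorem C gives uniqueness.

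Suppose $J(\varphi)<\infty$. In the nondecreasing case put $\Theta(x)=2\log x$. In the nonincreasing case put $\Theta(x)=\log^+(e^x/\varphi(e^x))+\log x$. For large $x$, the function $\Theta$ is nondecreasing and
$$\Theta(x)\ge\log x,\qquad\varphi(e^x)\ge e^{x-\Theta(x)},\qquad\frac{\Theta(x)^2}x\le\int_x^\infty\frac{\Theta(u)^2}{u^2}du\to0.$$

Take $\Psi(r)=r$, $y_k=e^k$ and $a_k=96\,\Theta(4k)/k$. Then (7) holds. Use $b=0$ on the second halves of the stages.

Put $\gamma_k=e^{k+2\Theta(2k)}$. Choose $n$ so large that for $k\ge n$ we have $2\Theta(2k)\le k$ and
$$\sigma_k\le ke^k\le e^{k+\Theta(2k)}\le\varphi(\gamma_k).$$
For $k\ge2n$ we have $\sum_{k/2\le j<k}a_j\ge32\,\Theta(2k)$. So (8) gives $P(Y_{s_k}>0)\le y_n/\gamma_k$.

On $[s_k,s_k+t_k)$ set
$$g_t=\gamma_k1_{\{Y_{s_k}>0\}},\qquad h_t=\sigma_k1_{\{Y_{s_k}>0\}},$$
and set $g=h=0$ elsewhere. Then $h\le\varphi(g)$. Also $E\int g\,dt<\infty$, because $\sum t_k<\infty$.

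The generator $f(t,z)=|z|\wedge h_t$, with $\xi=0$, satisfies (A1)–(A4) and (Z$_\varphi$). Take $L=-1$ and $U=Y+1$. These barriers are continuous, strictly separated and of class (D). Both $(Y,Z,0)$ and $(0,0,0)$ are solutions. ∎

## 8. Dynkin games

Let $L,U$ be of class (D), and reset $L_T=U_T=\xi$. This does not change the solutions.

As in [GIOQ, KR], a player may stop at a stopping time or just after it. A *split time* is a pair $\alpha=(\tau,i)$, where $\tau$ is a stopping time and $i\in\{0,1\}$ is $\mathcal F_\tau$-measurable and vanishes on $\{\tau=T\}$. Order split times lexicographically. On $\{i=0\}$, processes are evaluated at $\tau$. On $\{i=1\}$, put
$$L_\alpha=\limsup_{s\downarrow\tau}L_s,\qquad U_\alpha=\liminf_{s\downarrow\tau}U_s,\qquad Y_\alpha=Y_{\tau+}.$$
For $\alpha=(\tau,i)$ and $\beta=(\sigma,j)$ with $\tau,\sigma\ge\theta$, define
$$\Pi_\theta(\alpha,\beta)=\mathbb E^f_{\theta,\tau\wedge\sigma}\big(L_\alpha1_{\{\alpha\le\beta\}}+U_\beta1_{\{\beta<\alpha\}}\big).$$
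The payoff is integrable by (F2).

In [KR] the first player has priority whenever $\tau=\sigma$. For general optional barriers that rule has to be modified. If $f=0$, $\xi=0$ and $L=U=-1_{\{t=0\}}$, then $Y_0=-1$, whereas $\alpha=(0,1)$ would secure $0$. The two rules agree on ordinary stopping times.

**Theorem E.** Assume (WM), (H1)–(H3), (A1) and (A4). For every stopping time $\theta$, the unique solution satisfies
$$Y_\theta=\operatorname*{ess\,sup}_\alpha\operatorname*{ess\,inf}_\beta\Pi_\theta(\alpha,\beta)=\operatorname*{ess\,inf}_\beta\operatorname*{ess\,sup}_\alpha\Pi_\theta(\alpha,\beta).$$
If $L$ and $-U$ are right upper semicontinuous, the same holds over ordinary stopping times. If they are upper semicontinuous, then
$$\tau^*=\inf\{t\ge\theta:Y_t=L_t\},\qquad\sigma^*=\inf\{t\ge\theta:Y_t=U_t\}$$
form a saddle point.

*Proof.* For $\varepsilon\in(0,1]$ let $\tau^\varepsilon=\inf\{t\ge\theta:Y_t\le L_t+\varepsilon\}$. Let $i$ be the indicator of $\{Y_{\tau^\varepsilon}>L_{\tau^\varepsilon}+\varepsilon\}$, and put $\alpha=(\tau^\varepsilon,i)$. By construction, $Y_\alpha\le L_\alpha+\varepsilon$.

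By Lemma 2, $R$ is nonincreasing on $[\theta,\tau^\varepsilon]$. Also $\Delta^+Y\ge0$ on $[\theta,\tau^\varepsilon)$, and at $\tau^\varepsilon$ when $i=1$. So for every $\beta=(\sigma,j)$,
$$Y_{\tau^\varepsilon\wedge\sigma}\le Y_{\alpha\wedge\beta}\le L_\alpha1_{\{\alpha\le\beta\}}+U_\beta1_{\{\beta<\alpha\}}+\varepsilon.$$
By (6), $Y_\theta\le\Pi_\theta(\alpha,\beta)+m(\varepsilon)$. The symmetric argument applies to the second player. Letting $\varepsilon\to0$ proves the formula.

Suppose $L$ is right upper semicontinuous. On $\{i=1\}$ we would have
$$Y_{\tau^\varepsilon}\le Y_\alpha\le L_\alpha+\varepsilon\le L_{\tau^\varepsilon}+\varepsilon,$$
a contradiction. So $i=0$. The same holds for the second player, which proves the second assertion.

Finally, assume that $L$ and $-U$ are upper semicontinuous. Let $\tau=\lim_{\varepsilon\downarrow0}\tau^\varepsilon\le\tau^*$. If $\tau^\varepsilon=\tau$ for small $\varepsilon$, then $Y_\tau=L_\tau$.

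Otherwise $Y_{\tau-}\le L_\tau\le Y_\tau$. If $Y_{\tau-}<Y_\tau$, then $R^*$ has a negative jump at $\tau$, although $\liminf_{s\uparrow\tau}(U_s-Y_s)\ge U_\tau-Y_{\tau-}>0$. This contradicts (M$_U$). Hence $Y$ and $R$ are left-continuous at $\tau$, and $Y_\tau=L_\tau$.

In both cases $\tau=\tau^*$ and $R$ is nonincreasing on $[\theta,\tau^*]$. The first argument now applies with $\varepsilon=0$, and symmetrically for $\sigma^*$. ∎
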